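# Short proofs for the Markoff and Lagrange spectra of the Hecke group $\mathbf H_4$, with a longer Hall ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Sim proved four theorems on the Markoff and Lagrange spectra of $\mathbf H_4$: closedness and inclusion, positive dimension just above $2\sqrt2$, two maximal gaps, and a Hall ray containing $[4\sqrt2,\infty)$. We give a short, self-contained proof of all four. It also lowers the bound for the ray from $4\sqrt2=5.656\ldots$ to $4.992\ldots$.

## 1. Introduction

Put $\lambda=\sqrt2$. Let $G\subset \mathrm{SL}_2(\mathbb R)$ be generated by
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},$$
so that $\mathbf H_4=G/\{\pm1\}$. Let $\Lambda=G\binom10$ be the set of columns of elements of $G$. The *cusps* are the ratios $p/q\in\mathbb R\cup\{\infty\}$ with $(p,q)\in\Lambda$. For a real binary quadratic form $f$ of discriminant $\delta(f)>0$, and a real number $\xi$ that is not a cusp, set
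$$M(f)=\sup_{w\in\Lambda}\frac{\sqrt{\delta(f)}}{|f(w)|},\qquad L(\xi)=\limsup_{(p,q)\in\Lambda,\ q\to\infty}\frac1{q\,|p-\xi q|}.$$
The finite values of $M$ and of $L$ form the Markoff spectrum $\mathscr M$ and the Lagrange spectrum $\mathscr L$. Put
$$m_-=\frac{\sqrt{238}}5=3.0854\ldots,\qquad m_+=\frac{2124\sqrt2+48\sqrt{238}}{1177}=3.1812\ldots,$$
$$\alpha_0=1+\frac{3+\sqrt7}{\sqrt2}=4.9921\ldots.$$

**Theorem.**

* **(A)** $\mathscr M$ is closed, and $\mathscr L\subset\mathscr M$.
* **(B)** For every $\varepsilon>0$, the set $\mathscr L\cap(2\sqrt2,2\sqrt2+\varepsilon)$ has positive Hausdorff dimension. Hence the same holds for $\mathscr M$.
* **(C)** The intervals $(m_-,\sqrt{10})$ and $(\sqrt{10},m_+)$ are disjoint from $\mathscr M$, and their endpoints lie in $\mathscr L$. Thus they are maximal gaps of both spectra.
* **(D)** $[\alpha_0,\infty)\subset\mathscr L$.

### Previous work

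Vulakh and A. L. Schmidt independently determined $\mathscr M$ below its first accumulation point $2\sqrt2$; see [Sch] and the account in [KS]. Hall rays for general Fuchsian groups with cusps were found by T. A. Schmidt and Sheingorn [SS] for Markoff spectra, and by Artigiani, Marchese and Ulcigrai [AMU] for Lagrange spectra.

Parts (A)–(C), and (D) with $4\sqrt2$ in place of $\alpha_0$, are Theorems 1.1–1.4 of Kim and Sim [KS]. Their method was carried over to $\mathbf H_6$ in [CKS]. The proofs in [KS] are the only earlier ones I know; I have not had access to the text of the recent preprint [CK].

### What is new

We use the same three-digit expansion as [KS], which goes back to Haas–Series [HS] and Romik [Rom]. Our proof of (A) is the classical compactness argument. The simplifications are as follows.

1. **Perron's formula** follows from one inequality for a product of two linear forms, in the spirit of Conway's river [Con]. No hyperbolic geometry is needed.
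2. **One gluing lemma**, a standard concatenation argument (compare [CF]), supplies the Lagrange values in (B), (C) and (D). In particular it gives $m_+\in\mathscr L$; the gap argument in the arXiv text of [KS] is written for $\mathscr M$ only.
3. **For (B)** we never locate the position where the spectral value is attained. It suffices that there are finitely many candidates.
4. **For (C)**, [KS] makes three rounds of exclusions and then treats three cases. Here the exclusions reduce to rational arithmetic, and one comparison replaces the three cases. It refines the averaging step in the last case of [KS, Lemma 5.1].
5. **For (D)** we follow Hall's strategy [Hal] with a different Cantor set, generated by four branches of Rosen's continued fraction map [Ros]. The set used in [KS] needs five types of interval, six numerical estimates and two lemmas from [CF]. Ours needs two estimates and a one-paragraph lemma, and it gives the better constant.

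No result of these papers is assumed. Beyond elementary analysis, we use only the uniqueness of the attractor of finitely many contractions and the basic properties of Hausdorff dimension.

## 2. Digits and Perron's formula

Consider the matrices of determinant $1$ whose diagonal entries lie in one of $\mathbb Z$, $\lambda\mathbb Z$ and whose off-diagonal entries lie in the other. They form a group containing $S$ and $T$. So $\Lambda$ has finitely many points in each bounded set. The determinant of the first columns of $g,g'\in G$ is an entry of $g^{-1}g'$, so
$$\det(w,w')=0\quad\text{or}\quad|\det(w,w')|\ge1\qquad(w,w'\in\Lambda).\tag{1}$$
The set of cusps is symmetric about $0$, because conjugation by $\mathrm{diag}(-1,1)$ inverts $S$ and $T$.

The elements
$$N_1=ST^{-1}S^{-1}=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix},\quad N_2=TST=\begin{pmatrix}\lambda&1\\1&\lambda\end{pmatrix},\quad N_3=T$$
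map $[0,\infty]$ increasingly onto $[0,1/\lambda]$, $[1/\lambda,\lambda]$ and $[\lambda,\infty]$. For a word $W=d_1\dots d_n$ in the digits $1,2,3$, let $N_W=N_{d_1}\cdots N_{d_n}$. Its columns $u,v$ are nonnegative and have length at least $1$, and the sum of its entries is at least $n$. So the sine of the angle between the columns, $1/(|u||v|)$, tends to $0$ uniformly as $n\to\infty$.

Thus, for an infinite sequence $P=d_1d_2\dots$, the intervals $N_{d_1\dots d_n}[0,\infty]$ shrink to a point $[P]$. The map $P\mapsto[P]$ is continuous, onto $[0,\infty]$, and nondecreasing for the lexicographic order. Let a bar denote the exchange of the digits $1$ and $3$. Conjugation by $x\mapsto1/x$ exchanges $N_1$ and $N_3$ and fixes $N_2$. Hence
$$[dP]=N_d([P]),\qquad[\bar P]=1/[P],\qquad[2^\infty]=1.$$
Exponents on words denote repetition, and $P^*$ is $P$ written backwards.

For $U=(d_n)_{n\in\mathbb Z}$ put $x_n=[d_nd_{n+1}\dots]$ and $y_n=[d_{n-1}d_{n-2}\dots]$, and define
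$$h_n(U)=\max\Big(x_n+y_n,\ \frac1{x_n}+\frac1{y_n}\Big),\qquad m(U)=\sup_nh_n(U),\qquad\ell(U)=\limsup_{n\to+\infty}h_n(U).$$
The function $h_0$ is uniformly continuous from the compact space $\{1,2,3\}^{\mathbb Z}$ to the compact interval $[2,\infty]$. The function $m$ is invariant under shifts, reversal and the bar.

**Lemma 1.** *$\mathscr M$ is the set of finite values of $m$, and $\mathscr L$ is the set of finite values of $\ell$.*

*Proof.* Fix $U$. Define $g_n\in G$ for $n\in\mathbb Z$ by $g_0=1$ and $g_{n+1}=g_nN_{d_n}$, and let $u_n,v_n$ be the columns of $g_n$. Since $N_d^{-1}(-y)=-N_d(y)$, we have $g_n(x_n)=x_0$ and $g_n(-y_n)=-y_0$. The arcs $I_n=g_n[0,\infty]$ of the projective line are nested, and they shrink to $x_0$ as $n\to+\infty$. As $n\to-\infty$, their complements $-N_{d_{-1}\dots d_n}(0,\infty)$ shrink to $-y_0$.

*Cusps.* Suppose $x_0$ is a cusp, given by a nonnegative $w\in\Lambda$. By (1), for each $n\ge0$ we have $w=su_n+tv_n$ with $s,t\in\{0\}\cup[1,\infty)$. Since $|u_n+v_n|\to\infty$, the number $x_n=s/t$ is eventually $0$ or $\infty$. So $m(U)=\ell(U)=\infty$. By reversal, $m(U)=\infty$ also if $-y_0$ is a cusp. Assume from now on that $x_0$ is not a cusp.

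*The inequality.* Let $f$ be a form whose roots on the projective line are $x_0$ and $-y_0$, and put $\Phi=\sqrt{\delta(f)}/|f|$. The form $f\circ g_n$ has the same discriminant and has roots $x_n,-y_n$. Therefore
$$\Phi(u_n)=x_n+y_n,\qquad\Phi(v_n)=1/x_n+1/y_n.\tag{2}$$
We claim that
$$\Phi(w)\le\max(h_n,h_{n+1})\quad\text{if the cusp of $w\in\Lambda$ lies in }I_n\setminus I_{n+1}.\tag{3}$$
Indeed, $\pm w=sr+tr'$ with $s>0$ and $t\ge0$, where $(r,r')$ is $(u_n,u_{n+1})$ or $(v_n,v_{n+1})$, and $|\det(r,r')|\in\{1,\lambda\}$. If $t>0$, then (1) gives $s,t\ge1/\lambda$. If $t=0$, then (1), applied to $w$ and the other column of $g_n$, gives $s\ge1$. In both cases $s^2+t^2\ge1$. Neither linear factor of $f$ changes sign on the cone spanned by $r,r'$, so
$$|f(w)|\ge s^2|f(r)|+t^2|f(r')|\ge\min(|f(r)|,|f(r')|).$$
This proves (3).

*Markoff values.* If $-y_0$ is not a cusp either, then (2) and (3) give $M(f)=m(U)$. Conversely, let $f$ be any form with $M(f)<\infty$. Its roots $\xi\ne\eta$ are not cusps, and after a translation $\xi=[Q]$ for some $Q$. For a long prefix $W$ of $Q$ we have $\eta\notin N_W[0,\infty]$. Then $f\circ N_W$ has one positive and one negative root, so it arises from some $U$ as above.

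*Lagrange values.* By uniform continuity, $\ell(U)$ does not depend on the digits $d_n$ with $n<0$. Take them all equal to $3$. Then $y_0=\infty$ and $\Phi(p,q)=1/|q(p-x_0q)|$. By the discreteness of $\Lambda$, $L(x_0)$ is the upper limit of $\Phi(p,q)$ as the cusp $p/q$ tends to $x_0$. Since $x_0$ is interior to every $I_n$, (2) and (3) give $L(x_0)=\ell(U)$. This accounts for all values of $L$, because $L$ has period $\lambda$. ∎

Define the *height* of the displayed digit in $U=P^*3Q$ to be
$$\lambda+[P]+[Q].$$
This is the value of $x_n+y_n$ on either side of that digit. The height of a digit $1$ is the height of the corresponding $3$ in $\bar U$. Let $H(U)$ be the supremum of all heights in $U$, or $0$ if there are none. If neither $d_{n-1}$ nor $d_n$ is $3$, then $x_n+y_n\le2\lambda$. Hence
$$H(U)\le m(U)\le\max(H(U),2\lambda).\tag{4}$$

## 3. Proof of (A), and a gluing lemma

The set $Z=\{V:h_n(V)\le h_0(V)\text{ for all }n\}$ is compact. So $h_0(Z)\cap\mathbb R$ is closed, and it is contained in $\mathscr M$.

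Let $\alpha$ be $m(U)$ or $\ell(U)$. Choose $n_k$ with $h_{n_k}(U)\to\alpha$, and with $n_k\to+\infty$ in the second case. Any limit point $V$ of the shifts of $U$ by $n_k$ satisfies $h_0(V)=\alpha$ and $h_n(V)\le\alpha$ for all $n$. Thus $\mathscr L\subset\mathscr M=h_0(Z)\cap\mathbb R$, which proves (A). ∎

Call $U$ *finite* if all but finitely many of its digits are $2$.

**Lemma 2.** *If the sequences $U_k$ are finite and $m(U_k)\to\alpha<\infty$, then $\alpha\in\mathscr L$.*

*Proof.* We may assume that every $m(U_k)<\infty$. Write $U_k={}^\infty2\,W_k\,2^\infty$, with $W_k$ so long that $h_n(U_k)>m(U_k)-1/k$ at some position $n$ in $W_k$. Put $B_k=2^kW_k2^k$ and $U={}^\infty2\,B_1B_2B_3\cdots$. Around each position of $B_k$, the sequences $U$ and $U_k$ agree up to distance $k-1$. Uniform continuity gives $\ell(U)=\alpha$. ∎

## 4. Proof of (B)

All heights in ${}^\infty2\,13\,2^\infty$ and in ${}^\infty2\,31\,2^\infty$ equal
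$$\lambda+1+\frac1{\lambda+1}=2\lambda.$$
Let $W=13\,2^j\,31$ and $V={}^\infty2\,W\,2^\infty$. The four heights in $V$ tend to $2\lambda$ as $j\to\infty$. The first $3$ has height greater than $2\lambda$, because $[2^j31\,2^\infty]>1$. Fix $j$ and $\eta>0$ such that
$$H(V)\in I:=(2\lambda+\eta,\,2\lambda+\varepsilon).$$

Let $\Sigma$ be the set of infinite concatenations of the blocks $2^k13$, $2^k31$ and $2^k22$. For $R\in\Sigma$ put $U_R={}^\infty2\,WR$. As $k\to\infty$, uniformly in $R$, the heights of the digits in $R$ tend to $2\lambda$, and those of the digits in $W$ tend to their heights in $V$. Fix a large $k$. Then (4) gives
$$m(U_R)=\max_{1\le i\le4}\mu_i([R])\in I,$$
where the $\mu_i([R])$ are the four heights in $W$. Each $\mu_i$ is an invertible Möbius map.

This maximum is continuous in $R$, and the sequences ending in $2^\infty$ are dense in $\Sigma$. So $m(U_R)\in\mathscr L$ by Lemma 2. Consequently $K=\{[R]:R\in\Sigma\}$ is covered by the four sets $\mu_i^{-1}(\mathscr L\cap I)$, and
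$$\dim_H(\mathscr L\cap I)\ge\dim_HK.$$

To bound $\dim_HK$, use only the blocks $2^k13$ and $2^k31$, and read them as binary digits. If two such sequences first differ in the $n$th block, they begin with $A1$ and $A3$ for some word $A$ of length less than $n(k+2)$. Their values are separated by the interval $N_{A2}[0,\infty]$. Its length is the reciprocal of the product of the bottom entries of $N_{A2}$. This is at least $6^{-n(k+2)}$, since each $N_d$ has row sums at most $1+\lambda<\sqrt6$.

The binary reading is therefore a Hölder map from a subset of $K$ onto $[0,1]$, with exponent $\theta=\log2/((k+2)\log6)$. Hence $\dim_HK\ge\theta>0$. ∎

## 5. Proof of (C)

### The constants

The number $\beta=[(3231)^\infty]$ is the positive fixed point of $N_{3231}=\begin{pmatrix}9\lambda&7\\5&2\lambda\end{pmatrix}$. So
$$\beta=\frac{\sqrt{238}+7\lambda}{10},\qquad N_1(\beta)=\frac{\sqrt{238}-7\lambda}{10},\qquad\beta+N_1(\beta)=m_-.$$
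Put
$$z_0=[(2131)^\infty]=\frac1{\beta-\lambda}=\frac{\sqrt{238}+3\lambda}{22},\qquad\varphi(z)=N_{21}(1/z)=\frac1\lambda+\frac1{2z+3\lambda}.$$
On $[0,\infty)$ the function $\varphi$ decreases and $z+\varphi(z)$ increases. Substitution gives
$$\lambda+z_0+\varphi(z_0)=\frac{3\lambda}2+\frac{\sqrt{238}+3\lambda}{22}+\frac{36\lambda-\sqrt{238}}{214}=m_+.$$
In a sequence $P^*123\,Q$, with $z=[Q]$ and $z'=[\bar P]$, the displayed $3$ and $1$ have heights
$$\lambda+z+\varphi(z')\qquad\text{and}\qquad\lambda+z'+\varphi(z).\tag{5}$$

### Tame sequences

A *tail* of $U$ is a one-sided sequence obtained by reading $U$ or $\bar U$ from some position, in either direction. The values of the tails are the numbers $x_n^{\pm1},y_n^{\pm1}$. A digit $1$ or $3$ is *isolated* if both its neighbours are $2$. Call $U$ *tame* if no tail begins with $33$ or $3232$.

**Lemma 3.** *In a tame sequence, every tail has value in $[1/\beta,\beta]$, and every non-isolated digit $1$ or $3$ has height at most $m_-$.*

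*Proof.* The lexicographically largest sequence avoiding $33$ and $3232$ is $(3231)^\infty$. This gives the upper bound for tails, and the bar gives the lower bound. Up to symmetry, a non-isolated digit is the $3$ in $P^*13\,Q$. Its height is $[3Q]+N_1([P])\le\beta+N_1(\beta)$. ∎

### The endpoints lie in $\mathscr L$

For periodic sequences, $\ell=m$. The sequence ${}^\infty(3231)^\infty$ is tame, has no isolated digit, and attains the height $\beta+N_1(\beta)$. So $m_-\in\mathscr L$ by (4).

In ${}^\infty(3212)^\infty$ every height is $h=\lambda+2z$, where $z=[(2123)^\infty]$ satisfies $z=\varphi(z)$. This equation says that $(h-2\lambda)(h+2\lambda)=2$. So $h=\sqrt{10}\in\mathscr L$.

For $k\ge1$, the sequence
$$U_k={}^\infty2\,(3132)^k\,123\,(2131)^k\,2^\infty$$
is finite and tame. Its only isolated digits are the central $1$ and $3$. Their heights are given by (5) with $z=z'=[(2131)^k2^\infty]\to z_0$. By Lemma 3 and (4), $m(U_k)\to m_+$. So $m_+\in\mathscr L$ by Lemma 2.

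### The intervals miss $\mathscr M$

Suppose $m(U)<m_+$, and note that $m_+<9\lambda/4=3.1819\ldots$. We show that $m(U)\le m_-$ or $m(U)=\sqrt{10}$.

*Step 1: $U$ is tame.* Let $X$ be the supremum of the values of the tails. All these values lie in $[1/X,X]$, so the definition of $m$ gives
$$X+\frac1X\le m(U)<\frac{9\lambda}4=2\lambda+\frac1{2\lambda}.$$
Thus $X<2\lambda$, and no tail begins with $33$.

If an isolated $3$ were continued on one side by $22$ or $23$, its height would be at least
$$\lambda+N_2\Big(\frac1{2\lambda}\Big)+N_2\Big(\frac1\lambda\Big)=\Big(1+\frac35+\frac23\Big)\lambda>\frac{9\lambda}4.$$
So every isolated $3$ is the centre of a word $12321$. Likewise every isolated $1$ is the centre of $32123$. In particular no tail begins with $3232$.

*Step 2: conclusion.* If $U$ has no isolated digit, then $m(U)\le m_-$ by Lemma 3 and (4).

Otherwise, by Step 1, each isolated digit has the opposite digit two places away on both sides. If these digits are always isolated too, then $U={}^\infty(3212)^\infty$ and $m(U)=\sqrt{10}$.

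In the remaining case, up to reversal and the bar, $U=P^*123\,Q$ where $Q$ begins with $213$. Let $z,z'$ be as in (5), and put $t=\max(z,z')$. By Lemma 3,
$$t\ge z\ge N_{213}(1/\beta)=[213\,(1213)^\infty]=z_0.$$
Since $\varphi$ decreases, one of the two heights in (5) is at least
$$\lambda+t+\varphi(t)\ge\lambda+z_0+\varphi(z_0)=m_+.$$
This contradicts $m(U)<m_+$. ∎

## 6. Proof of (D)

We need a periodic form of the gap lemma of Hall [Hal] and Newhouse [New]. A *gap* of a closed set is a component of its complement.

**Lemma 4.** *Let $F\subset\mathbb R$ be nonempty, closed and periodic. Suppose that the distance between any two gaps of $F$ is at least the length of the shorter one. Then $F+F=\mathbb R$.*

*Proof.* Suppose that $F$ and $F'=s-F$ are disjoint for some $s$. By periodicity they are a positive distance apart. Consider the gaps of either set that contain a point of the other set. Their lengths are bounded away from $0$, so there are finitely many modulo the period. Let $\Gamma$ be a shortest one, say a gap of $F$. Its endpoints lie in gaps of $F'$, which are distinct because $\Gamma$ meets $F'$. These two gaps are among those considered, so both have length at least $|\Gamma|$. But their distance is less than $|\Gamma|$, a contradiction. ∎

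### The Cantor set

Call a one-sided sequence $Q$ *admissible* if $3Q$ contains none of the words
$$3\,2^k\,33,\qquad1\,2^k\,11\qquad(k\ge0).$$
Then $Q$ is admissible if and only if it is $1\bar R$, $2R$, $31\bar R$ or $32R$ with $R$ admissible. Moreover
$$[1\bar R]=\frac1{[3R]},\qquad[2R]=\lambda-\frac1{[3R]}.$$
So the compact set $C=\{\lambda[3Q]:Q\text{ admissible}\}\subset[2,6]$ is the attractor of the four contractions of $[2,6]$
$$\psi_1(t)=2+\frac2t,\qquad\psi_2(t)=4-\frac2t,\qquad\psi_3(t)=4+\frac2t,\qquad\psi_4(t)=6-\frac2t,$$
which correspond to these four cases in order.

Put $a=3-\sqrt7<0.36$ and $b=(4-\sqrt7)/9<0.16$. Then $2/(6-a)=a$ and $2/(2+a)=1-b$. The four images of $J=[2+a,6-a]$ are therefore
$$[2+a,3-b],\qquad[3+b,4-a],\qquad[4+a,5-b],\qquad[5+b,6-a].$$
In particular $C\subset J$, and
$$[Q]\le\sigma:=\frac{2-a}\lambda\quad\text{if $Q$ is admissible and does not begin with }3.\tag{6}$$
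Note that $\alpha_0=2\lambda+1+\sigma$.

**Lemma 5.** *$C+C+4\mathbb Z=\mathbb R$.*

*Proof.* The four images arise from $J$ by three successive cuts. Each cut removes $(c-\gamma,c+\gamma)$ from $[c-\rho,c+\rho]$, where
$$(c,\gamma,\rho)=(4,a,2-a),\quad(3,b,1-a),\quad(5,b,1-a).$$
We obtain $C$ by performing, level by level, the images of these cuts under all compositions $\Psi$ of the $\psi_i$. We claim that each removed interval is shorter than both pieces left by its cut. For $\Psi=\mathrm{id}$ this is immediate from the bounds on $a$ and $b$.

The inverses of the $\psi_i$ are $2/(t-2)$, $2/(4-t)$, $2/(t-4)$ and $2/(6-t)$. They send $\infty$ to $0$ and map $(-\infty,1]$ into itself. So every nonempty composition $\Psi$ has its pole at some $p\le1$. The length of $\Psi([s,t])$, for $[s,t]\subset J$, is then proportional to $(t-s)/((s-p)(t-p))$. Thus the right-hand piece has the shorter image, and the ratio of the removed length to the length of that image is
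$$\frac{2\gamma}{\rho-\gamma}\cdot\frac{c+\rho-p}{c-\gamma-p}\le\frac{2\gamma}{\rho-\gamma}\cdot\frac{c+\rho-1}{c-\gamma-1}.$$
This bound is smaller for $c=5$ than for $c=3$. For $c=4$ and $c=3$ it is, respectively,
$$\frac a{1-a}\cdot\frac{5-a}{3-a}<\frac{87}{88},\qquad\frac{2b}{1-a-b}\cdot\frac{3-a}{2-b}<\frac{22}{23}.$$
Here the left sides increase with $a$ and $b$, and the right sides are their values at $a=0.36$, $b=0.16$. This proves the claim.

Now take two gaps of $F=C+4\mathbb Z$. If both lie between translates of $J$, they have length $2a$ and are at distance at least $|J|>2a$. Otherwise one of them, removed no earlier than the other, was cut from an interval that the other does not meet. One of the two pieces left by that cut lies between the two gaps. By the claim, $F$ satisfies the hypothesis of Lemma 4. ∎

### The ray

Let $\alpha\ge\alpha_0$. Applying Lemma 5 to $\lambda\alpha$, we get
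$$\alpha=n\lambda+[P]+[Q]$$
with $n\in\mathbb Z$ and $P,Q$ admissible. Deleting an initial $3$ preserves admissibility and lowers the value by $\lambda$. So we may assume that neither $P$ nor $Q$ begins with $3$. Then $n\ge1$ by (6).

In $U=P^*\,3^n\,Q$, the $n$ central digits have height $\alpha$. We check that all other heights are at most $\alpha_0$. By symmetry, consider a maximal run of $3$s or $1$s inside $Q$. It has length one or two.

* For a run of length one, the height is at most $3\lambda<\alpha_0$.
* For a run $33$, write $U=A^*33B$. Since $Q$ is admissible, $A$ begins with $2^k1$ for some $k\ge0$, so $[A]\le[2^\infty]=1$. Also $B$ is admissible and does not begin with $3$. By (6), both heights are at most $2\lambda+1+\sigma=\alpha_0$.
* A run $11$ is treated in the same way in $\bar U$, since the set of forbidden words is invariant under the bar.

Finally, replace all digits of $P$ and $Q$ after the $j$th by $2$. The resulting sequences $P_j,Q_j$ are admissible, so the same bounds apply to the finite sequences $U_j=P_j^*\,3^n\,Q_j$. Their central heights tend to $\alpha\ge\alpha_0$. Thus $m(U_j)\to\alpha$ by (4), and $\alpha\in\mathscr L$ by Lemma 2. ∎
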